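\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cE{{\mathcal E}}
\newcommand\cG{{\mathcal G}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cS{{\mathcal S}}
\newcommand\cU{{\mathcal U}}
\newcommand\Dist{{\rm Dist}}
\newcommand\id{{\rm id}}

\begin{document}

\title[Full families and semi-conjugacy classes]{Full families and semi-conjugacy classes of generalized interval exchange transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marchese and Palmisano proved that a full family of generalized interval exchange transformations on $d$ intervals realizes the Rauzy path of every Keane interval exchange $T$, if the Rauzy class contains a cyclic datum. We remove this assumption. We then consider the question of Marmi, Moussa and Yoccoz whether the maps realizing the path form a topological submanifold of codimension $d-1$. In class $C^0$ the answer is yes for every $T$, and the submanifold is globally flat. In class $C^r$ the answer is no for every non uniquely ergodic $T$ if $r\geq1$, and for an explicit uniquely ergodic self-similar $T$ if $r\geq2$.
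\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Poincar\'e, a circle homeomorphism with irrational rotation number is semi-conjugate to a rotation. A family $x\mapsto f(x)+\tau$ takes each irrational rotation number exactly once. Hence the maps with a given irrational rotation number form a topological hypersurface. This paper studies what remains of these two facts for \emph{generalized interval exchange transformations} (GIETs) on $d$ intervals. For them the rotation number is replaced by the Rauzy path, and the rotations by the standard interval exchange transformations (IETs).

Marchese and Palmisano \cite{MP1} introduced \emph{full families} of GIETs, which have $d-1$ parameters. They proved that such a family realizes the path of every Keane IET, provided that the Rauzy class contains a cyclic combinatorial datum, and they asked whether this proviso can be dropped. Their recent extension to maps with flat pieces \cite{MP2} also carries a combinatorial assumption. We show that the theorem of \cite{MP1} holds in every Rauzy class.

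Behind this existence statement lies a question of Marmi, Moussa and Yoccoz \cite[\S1.2, Problem 4]{MMY3}, recalled as a conjecture in \cite{MP1}. Do the $C^r$ GIETs semi-conjugate to a given Keane IET $T$ form a topological submanifold of codimension $d-1$? The question is posed for every $T$, with the warning that the answer might depend on its Diophantine properties. Manifold structures are known locally for the smaller classes of maps \emph{smoothly} conjugate to suitable $T$, see \cite{MMY3,Gh,GGY}. We know of no earlier answer for the semi-conjugacy class in higher genus. We give a positive answer for $r=0$, which is the setting of \cite{MP1}, and a negative answer for every $r\geq1$.

\subsection{Statement of results}

Let $\cA$ be an alphabet with $d\geq2$ letters, and let $\Delta\subset\RR^\cA$ be the open standard simplex. Let $\pi=(\pi_t,\pi_b)$ be an admissible (that is, irreducible) combinatorial datum. A GIET $f$ with datum $\pi$ is given by two partitions of $[0,1)$ into right-open intervals $I^t_\alpha$ and $I^b_\alpha$, ordered by $\pi_t$ and $\pi_b$, and by increasing homeomorphisms $I^t_\alpha\to I^b_\alpha$, its \emph{branches}. Write $t_\alpha(f)$ and $b_\alpha(f)$ for the lengths of these intervals.

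Let $\cG=\cG^0$ be the space of these maps. As in \cite{MP1}, the distance $\Dist$ is the sum over $\alpha$ of the Hausdorff distances between the closed graphs of the branches. Let $H$ be the group of increasing homeomorphisms of $[0,1]$, with the uniform topology. Rescaling the branches identifies $\cG$ with the convex set $\Delta\times\Delta\times H^\cA$. For $1\leq r\leq\infty$, replacing $H$ by the $C^r$ diffeomorphisms with the $C^r$ topology gives the space $\cG^r$.

Let $T\in\cG$ be a \emph{Keane IET}, that is, an IET without connections, and let $\gamma$ be its Rauzy path. Put
$$
\cS^r(T):=\{f\in\cG^r:\ f\text{ has Rauzy path }\gamma\}.
$$
This is the \emph{semi-conjugacy class} of $T$. Its elements are the maps semi-conjugate to $T$ by a monotone map which matches the labelled singularities, see \cite{Yo} and \cite[Proposition 1.1]{MP1}.

\begin{definition}
A continuous family $(f_\tau)_{\tau\in\Delta}$ in $\cG$ is \emph{weakly full} if the following holds.
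\begin{enumerate}
\item The closed graph of each branch extends continuously to $\tau\in\overline\Delta$, and each limit is either a point or the graph of a homeomorphism between intervals.
\item The limit is a point for the branch $\alpha$ whenever $\tau_\alpha=0$.
\end{enumerate}
\end{definition}

The full families of \cite{MP1} satisfy (1) and $b(f_\tau)=\tau$, so they are weakly full.

\begin{theorem}\label{ThmFull}
For every admissible $\pi$ and every Keane IET $T$ with datum $\pi$, every weakly full family contains a map with the same Rauzy path as $T$.
\end{theorem}

We call $\cS^r(T)$ a \emph{topological submanifold of codimension $k$} if each of its points has a neighbourhood $U$ in $\cG^r$ such that the pair $(U,U\cap\cS^r(T))$ is homeomorphic to $(U'\times\RR^k,U'\times\{0\})$ for some space $U'$. A continuous map from a closed disc to $\cG^r$ is a \emph{stable disc} if the image of every uniformly close continuous map meets $\cS^r(T)$.

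\begin{theorem}\label{ThmFlat}
For every Keane IET $T$ there is a homeomorphism from $\cG^0$ onto $\ell^2\times\RR^{d-1}$ which maps $\cS^0(T)$ onto $\ell^2\times\{0\}$. In particular $\cS^0(T)$ is a topological submanifold of codimension $d-1$.
\end{theorem}

Thus $\cG^0$ is foliated by $(d-1)$-parameter families, each of which realizes $\gamma$ \emph{exactly once}, even when $T$ is not uniquely ergodic. (We do not claim that these families satisfy $b(f_\tau)=\tau$.) By Lemma~\ref{LemGeneral} below, no disc of smaller dimension is stable in $\cG^0$, so the number $d-1$ of parameters is optimal. For smooth maps it need not be.

\begin{theorem}\label{ThmSmooth}
Assume one of the following.
\begin{enumerate}
\item $T$ is any non uniquely ergodic Keane IET and $1\leq r\leq\infty$.
\item $T$ is the uniquely ergodic self-similar IET on $7$ intervals defined in \S\ref{SecExample}, and $2\leq r\leq\infty$.
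\end{enumerate}
Then $\cG^r$ contains a stable disc of dimension $d-2$ made of affine GIETs. Consequently $\cS^r(T)$ is not a topological submanifold of codimension $d-1$.
\end{theorem}

Maps as in (1) exist already for $d=4$ \cite{Ke}. Self-similar means here that the first return map to some initial subinterval is a rescaled copy of $T$. So in (2) the failure is not a Liouville phenomenon.

\begin{remark}
The maps $T$ in Theorem~\ref{ThmSmooth} form a set of measure zero. We do not decide whether the answer is positive for almost every $T$ when $r\geq1$, or for every uniquely ergodic $T$ when $r=1$.
\end{remark}

\begin{remark}
Remark 1.8 of \cite{MP1} reports an unpublished observation of Fougeron and Ghazouani: fullness is preserved by Rauzy induction, which gives an inductive proof of the theorem of \cite{MP1}. Such an induction makes no evident use of cyclicity, and our Lemma~\ref{LemCollapse} is in its spirit. Part (1) of Theorem~\ref{ThmSmooth} is a stable version of the existence criterion for affine maps in \cite[\S2.1]{MMY2}. Part (2) uses the construction of wandering intervals from summable weights in \cite{CG,BHM,MMY2}, and Zorich's method for bounding Birkhoff sums \cite{Zo}.
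\end{remark}

\subsection{Contents of this paper}

In \S\ref{SecRauzy} we extend the branches of a GIET to the real line and allow negative lengths. Each Rauzy move then becomes a global homeomorphism, and we can describe the topology of the sets of maps following a finite path. In \S\ref{SecFull} we deduce Theorem~\ref{ThmFull}. In \S\ref{SecFlat} we prove Theorem~\ref{ThmFlat}, by cutting the complement of $\cS^0(T)$ into shells and straightening them one at a time. The two parts of Theorem~\ref{ThmSmooth} are proved in \S\ref{SecNUE} and \S\ref{SecSelf}, which do not depend on \S\ref{SecFlat}.

\section{Rauzy induction on virtual GIETs}\label{SecRauzy}

From now on $T$ and $\gamma$ are fixed, and $\cS:=\cS^0(T)$.

\subsection{Rauzy paths and towers}

Let $X_n\subset\cG$ be the set of maps whose first $n$ Rauzy steps are those of $\gamma$. For $f\in X_n$, let $f^{(n)}$ be the induced map, acting on $I^{(n)}(f)$, and let $q^{(n)}_\alpha$ be its return times. The \emph{floors} of level $n$ are the intervals $f^i(I^t_\alpha(f^{(n)}))$ with $0\leq i<q^{(n)}_\alpha$. For fixed $\alpha$ they form the \emph{tower} $\alpha$. Let $[B_n]_{\alpha\beta}$ be the number of floors of the tower $\alpha$ contained in $I^t_\beta$. The part $\gamma(n,m)$ of $\gamma$ between times $n$ and $m$ is \emph{positive} if its matrix $B_mB_n^{-1}$ has positive entries. We use the following standard facts, see \cite{Yo} and \cite[\S3]{MP1}.
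\begin{itemize}
\item[(R1)] The floors of level $n$ partition $[0,1)$ and refine the floors of lower levels. Their order, and their inclusions in the floors of lower levels, are the same for all $f\in X_n$. Their endpoints depend continuously on $f$.
\item[(R2)] For every $n$, the path $\gamma(n,m)$ is positive for all large $m$. In particular $\min_\alpha q^{(m)}_\alpha\to\infty$.
\item[(R3)] If the IET with lengths $\lambda\in\Delta$ has path $\gamma$, then $\lambda={}^t\!B_n\lambda^{(n)}$ with $\lambda^{(n)}>0$. There is more than one such $\lambda$ if and only if $T$ is not uniquely ergodic.
\end{itemize}

\subsection{Virtual GIETs}

A \emph{virtual GIET} $F$ with datum $\pi$ consists of vectors $t,b\in\RR^\cA$ with the same sum $L$, and of increasing homeomorphisms $F_\alpha$ of $\RR$, such that
$$
F_\alpha(u^t_\alpha)=u^b_\alpha,\qquad F_\alpha(u^t_\alpha+t_\alpha)=u^b_\alpha+b_\alpha .
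$$
Here $u^t_\alpha:=\sum_{\pi_t(\chi)<\pi_t(\alpha)}t_\chi$ and $u^b_\alpha:=\sum_{\pi_b(\chi)<\pi_b(\alpha)}b_\chi$. The lengths may be negative or zero, but $t_\alpha$ and $b_\alpha$ always have the same sign. These objects form a space $V(\pi)$, with the topology of locally uniform convergence.

Consider the top arrow $\pi\to\pi'$. Its winner $\alpha$ is the last top letter, its loser $\beta$ is the last bottom letter, and $\pi'$ is obtained by moving $\beta$ just after $\alpha$ in the bottom row. For \emph{every} $F\in V(\pi)$ define $F'\in V(\pi')$ by
\begin{equation}\label{EqMove}
F'_\beta=F_\alpha\circ F_\beta,\quad t'_\alpha=t_\alpha-b_\beta,\quad
b'_\beta=F_\alpha(L)-F_\alpha(L-b_\beta),\quad b'_\alpha=b_\alpha-b'_\beta,
\end{equation}
leaving all other data unchanged. This is a homeomorphism $V(\pi)\to V(\pi')$. Indeed, with $L'=\sum_\chi t'_\chi$, its inverse is given by
$$
F_\beta=F_\alpha^{-1}\circ F'_\beta,\quad b_\alpha=b'_\alpha+b'_\beta,\quad
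b_\beta=F_\alpha^{-1}(u^b_\alpha+b_\alpha)-L',\quad t_\alpha=t'_\alpha+b_\beta .
$$
For the bottom arrow apply the same formulas to $(b,t,(F_\chi^{-1}))$, with the two rows exchanged. For either arrow, with winner $\alpha$ and loser $\beta$,
\begin{equation}\label{EqSign}
t_\chi\text{ has the sign of }t'_\chi\text{ for }\chi\neq\alpha,
\qquad t_\alpha-t'_\alpha\text{ has the sign of }t'_\beta .
\end{equation}

Applying the first $n$ arrows of $\gamma$ gives continuous functions $t^{(n)},b^{(n)}$ on all of $V(\pi)$. Define
$$
N_n:=\{t^{(n)}\geq0,\ t^{(n)}\neq0\},\qquad N_n^\circ:=\{t^{(n)}>0\},\qquad \partial N_n:=N_n\setminus N_n^\circ .
$$
By \eqref{EqSign}, the sets $N_n$ and $N_n^\circ$ decrease with $n$, and $N_m\subset N_n^\circ$ when $\gamma(n,m)$ is positive. Also, $t^{(n)}\leq0$ implies $t\leq0$, and $t^{(n)}=0$ if and only if $t=0$. In particular $N_n$ is closed in $N_0$.

We have $N_0^\circ\cong\cG\times\Lambda$, where the convex set $\Lambda$ records $L$ and the extensions of the branches outside their intervals. As long as the lengths stay non-negative, the moves do not involve these extensions. When the lengths stay positive, the moves are the usual Rauzy steps. Hence
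$$
N_n^\circ=X_n\times\Lambda,\qquad N_n\cap N_0^\circ=C_n\times\Lambda,
$$
where $X_n$ is open, $C_n\subset\cG$ is closed, and $\cS=\bigcap X_n=\bigcap C_n$ by (R2). Put $\partial C_n:=C_n\setminus X_n$. The moves commute with conjugation by increasing homeomorphisms fixing $0$. So for $f\in X_k$ and $n\geq k$, whether $f$ belongs to $X_n$, $C_n$ or $\cS$ depends only on the conjugacy class of $f^{(k)}$.

\subsection{Cells and shells}

Let $Y$ be the convex set of families $(P_\alpha)_{\alpha\in\cA}$ of increasing homeomorphisms of $\RR$ with $P_\alpha(0)=0$ and $\sum_\alpha P_\alpha(1)=1$.

\begin{lemma}\label{LemChart}
The set $\{\sum_\alpha t^{(n)}_\alpha>0\}$ is homeomorphic to an open subset of $\RR^\cA\times Y$, with first coordinate $t^{(n)}$. This chart restricts to a homeomorphism
$$
(N_n,\partial N_n)\cong(\overline\Delta,\partial\Delta)\times(0,\infty)\times Y .
$$
\end{lemma}

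\begin{proof}
The moves are homeomorphisms, so we may take $n=0$. Put $P_\alpha(x)=F_\alpha(u^t_\alpha+x)-u^b_\alpha$. Then $F$ is determined by $(t,P)$, and the only constraint is $\sum P_\alpha(t_\alpha)=\sum t_\alpha$. Send $F$ to $(t,P/\sum P_\alpha(1))$. The image is the open set $\{\sum t_\alpha>0,\ \sum P_\alpha(t_\alpha)>0\}$, and the inverse multiplies $P$ by $\sum t_\alpha/\sum P_\alpha(t_\alpha)$. The image contains every $(t,P)$ with $t\geq0$ and $t\neq0$.
\end{proof}

\begin{lemma}\label{LemCollapse}
For $n\leq m$, the set $\partial N_n$ is a strong deformation retract of $N_n\setminus N_m^\circ$.
\end{lemma}

\begin{proof}
It suffices to deform $N_n\setminus N_{j+1}^\circ$ onto $N_n\setminus N_j^\circ$ for each $j\geq n$. At time $j$ apply the arrow which $\gamma$ does \emph{not} take. Call its winner $\alpha$ and the resulting lengths $t'$, and put $N'=\{t'\geq0,\ t'\neq0\}$. By \eqref{EqMove} we have $N_j^\circ\setminus N_{j+1}^\circ\subset N'\subset N_j\setminus N_{j+1}^\circ$. Thus $N_n\setminus N_{j+1}^\circ$ is the union of the relatively closed sets $N_n\setminus N_j^\circ$ and $N'$.

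By \eqref{EqSign}, their intersection is the part of $N'$ where $t'_\chi=0$ for some $\chi\neq\alpha$. In the chart of Lemma~\ref{LemChart} for $N'$, this corresponds to the union of all the facets of $\overline\Delta$ but one. That union is a strong deformation retract of $\overline\Delta$.
\end{proof}

A closed set $\Gamma\subset A$ is a \emph{$Z$-set} if every map from the Hilbert cube to $A$ can be uniformly approximated by maps missing $\Gamma$. We use three classical facts, see \cite{Sa}. Convex subsets of Fr\'echet spaces are absolute retracts. Being an absolute neighbourhood retract (ANR) is a local property. A closed, locally collared subset of a metric space is collared \cite{Br}, and hence is a $Z$-set.

\begin{lemma}\label{LemShell}
Let $\gamma(0,n)$ and $\gamma(n,m)$ be positive. Then $\partial C_n$ is an ANR homotopy equivalent to the sphere $S^{d-2}$. The sets $\cG\setminus X_n$ and $C_n\setminus X_m$ are ANRs, and each of the inclusions
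$$
\partial C_n\subset\cG\setminus X_n,\qquad \partial C_n\subset C_n\setminus X_m,\qquad \partial C_m\subset C_n\setminus X_m
$$
is the inclusion of a $Z$-set and a homotopy equivalence.
\end{lemma}

\begin{proof}
All these properties pass from products with $\Lambda$ to the first factors, so we work in $V(\pi)$. The first claim follows from Lemma~\ref{LemChart}.

Let $\gamma(k,l)$ be positive. The sets $\partial N_k$ and $\partial N_l$ are disjoint and closed in $N_k\setminus N_l^\circ$. By Lemma~\ref{LemChart}, this space is locally an open subset of $[0,\infty)\times\RR^{d-1}\times Y$, with $\partial N_k\cup\partial N_l$ corresponding to the first coordinate being $0$. So it is an ANR, and both sets are collared.

The inclusion of $\partial N_k$ is a homotopy equivalence by Lemma~\ref{LemCollapse}. To treat $\partial N_l$, consider the IETs of total length one, extended by translations. They meet $N_k$ in a closed simplex $\Delta_k$, and $\partial\Delta_k\subset\partial N_k$ is a homotopy equivalence by Lemma~\ref{LemChart}. The same holds for $l$. Since $\Delta_l\subset\operatorname{int}\Delta_k$, both $\partial\Delta_k$ and $\partial\Delta_l$ are deformation retracts of $\Delta_k\setminus\operatorname{int}\Delta_l$. Therefore $\partial N_l\subset N_k\setminus N_l^\circ$ is a homotopy equivalence too.

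Now take $(k,l)=(n,m)$ and $(k,l)=(0,n)$. In the second case delete the collared set $\partial N_0$, which does not change the homotopy type.
\end{proof}

\section{Proof of the Full Family Theorem}\label{SecFull}

\subsection{Proof of Theorem~\ref{ThmFull}}

Extend each branch of $f_\tau$ to $\RR$ with slope one, including the branches reduced to a point. Convergence of the graphs gives locally uniform convergence of these extensions. We obtain a continuous map $\Phi:\overline\Delta\to N_0$ with $t_\alpha(\Phi(\tau))=0$ whenever $\tau_\alpha=0$.

Suppose that $\Phi$ misses $N_n^\circ$. Compose it with the retraction $N_0\setminus N_n^\circ\to\partial N_0$ of Lemma~\ref{LemCollapse}, and then with $t/L$. This gives a map $\overline\Delta\to\partial\Delta$ which sends each facet into itself. Its restriction to $\partial\Delta$ is linearly homotopic to the identity, which contradicts Brouwer's theorem.

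So the nested compact sets $\Phi^{-1}(N_n)$ are non-empty, and they have a common point $\tau$. By (R2), $\Phi(\tau)\in N_n^\circ$ for all $n$. Hence $\tau\in\Delta$ and $f_\tau\in\cS$. \qed

\subsection{The number of parameters}

\begin{lemma}\label{LemGeneral}
If $\cS^r(T)$ is a topological submanifold of codimension $k$, then no disc of dimension less than $k$ is stable.
\end{lemma}

\begin{proof}
Let $\xi:D\to\cG^r$ be such a disc. The set $\cS^r(T)$ is closed. Cover the compact set $\xi^{-1}(\cS^r(T))$ by the interiors of finitely many compact sets $D_j$, each with a neighbourhood mapped into a chart $U'\times\RR^k$. Since $\dim D<k$, maps from $D$ to $\RR^k$ can be approximated by maps omitting $0$. So a small change of the $\RR^k$-coordinate, supported near $D_j$, moves $\xi(D_j)$ off $\cS^r(T)$.

Do this for one $j$ after another. Sufficiently small changes preserve what was already achieved, and they create no intersections outside the sets $D_j$.
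\end{proof}

\section{The semi-conjugacy class in class $C^0$}\label{SecFlat}

\subsection{Hilbert manifolds}

An \emph{$\ell^2$-manifold} is a separable metrizable space locally homeomorphic to $\ell^2$. We use the following theorems, for which \cite{Sa} is a general reference.
\begin{itemize}
\item[(H1)] The product of a Polish ANR with $\ell^2$ is an $\ell^2$-manifold \cite{To}. The group $H$ is homeomorphic to $\ell^2$ (Anderson, see \cite{DT}).
\item[(H2)] Every homotopy equivalence between $\ell^2$-manifolds is homotopic to a homeomorphism \cite{He}.
\item[(H3)] Let $\cU$ be an open cover of an $\ell^2$-manifold $M$. Let $j_0,j_1$ be embeddings of a space onto $Z$-sets of $M$, joined by a homotopy each of whose tracks lies in a member of $\cU$. Then $j_1=\psi\circ j_0$ for some homeomorphism $\psi$ of $M$. Moreover $\psi$ can be chosen to move each point within a member of an iterated star of $\cU$, whose order is an absolute constant \cite{AM}.
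\end{itemize}

\begin{lemma}\label{LemFactor}
Let $K$ be either $\cG$, or the set of GIETs with given admissible datum and given top and bottom partitions. Let $P\subset K$ be a Polish ANR such that membership in $P$ depends only on the conjugacy class. Then $P$ is an $\ell^2$-manifold.
\end{lemma}

\begin{proof}
For $f\in K$, let $J$ be the intersection of the first top interval and the first bottom interval. By admissibility, $f(J)$ is disjoint from $J$. The homeomorphisms supported in $J$ form a copy of $H$. Conjugating by such a homeomorphism $c$ preserves both partitions and replaces $f|_J$ by $f\circ c^{-1}$. So each orbit contains exactly one map which is affine on $J$, and $P\cong P'\times H$, where $P'$ consists of the maps of $P$ affine on $J$. Apply (H1).
\end{proof}

\subsection{A product structure with small fibres}

We want to change $f^{(m)}$ arbitrarily while changing $f$ very little. Wandering intervals may keep some floors long, so the change has to be made on the short floors.

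Fix $m$, and write $J_\alpha=I^t_\alpha(T^{(m)})$ and $q_\alpha=q^{(m)}_\alpha$. Let $\cE$ be the set of endpoints of the intervals $T^iJ_\alpha$ with $0\leq i\leq q_\alpha$. Let $\cL\subset H$ consist of the maps which are affine between consecutive points of $\cE$. Let $\widetilde K\subset\cG$ consist of the maps which have the partitions of $T$ and send each floor of level $m$ of $T$ onto its image under $T$. Put
$$
O(m):=\{a\tilde fa^{-1}:\ a\in\cL,\ \tilde f\in\widetilde K\}.
$$
Finally, let $K(m)$ be the convex set of GIETs with the same partitions as $T^{(m)}$.

\begin{lemma}\label{LemProduct}
We have $X_{m'}\subset O(m)\subset X_m$ for all large $m'$. There are a convex set $W(m)$ and a homeomorphism $f\mapsto(g,y)$ from $O(m)$ onto $K(m)\times W(m)$ such that:
\begin{enumerate}
\item $g$ is conjugate to $f^{(m)}$;
\item each \emph{fibre} $K(m)\times\{y\}$ has diameter at most $2d/\min_\alpha q_\alpha$ in $\cG$;
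\item the map with coordinates $(T^{(m)},y)$ is $c_yTc_y^{-1}$, with $c_y\in H$ continuous in $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
A map $\tilde f\in\widetilde K$ acts as $T$ does on the floors of all levels up to $m$. Hence $O(m)\subset X_m$. If $f=a\tilde fa^{-1}$, then $a$ sends $\cE$ to the corresponding endpoints for $f$. So $a$ and $\tilde f$ are continuous functions of $f$.

Conversely, $f\in X_m$ lies in $O(m)$ as soon as these endpoints come in the same order as for $T$. Take $m'$ so large that $I^{(m')}(T)\cap\cE=\{0\}$. Then each point of $\cE\setminus\{1\}$ is the left endpoint of a floor of level $m'$, and the corresponding point for $f\in X_{m'}$ is the left endpoint of the floor with the same label. By (R1), $X_{m'}\subset O(m)$.

The homeomorphisms $P_{\alpha,i}:=T^{-i}\tilde f^i|_{J_\alpha}$ of $J_\alpha$, for $1\leq i\leq q_\alpha$, are free coordinates on $\widetilde K$. Put $P_{\alpha,0}=\id$. Let $g$ be the return map of $\tilde f$, which is $T^{(m)}\circ P_{\alpha,q_\alpha}$ on $J_\alpha$. This gives (1).

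Define $0=s_{\alpha,0}\leq\dots\leq s_{\alpha,q_\alpha}=1$ by taking the increments $s_{\alpha,i}-s_{\alpha,i-1}$ proportional to
$$
\max\big\{0,\ 2/q_\alpha-|a(T^{i-1}J_\alpha)|\big\}.
$$
Some floor of the tower has length at most $1/q_\alpha$, so these numbers are well defined and continuous in $a$. Put
$$
\Theta_{\alpha,i}:=(1-s_{\alpha,i})\,\id+s_{\alpha,i}P_{\alpha,q_\alpha},\qquad
Q_{\alpha,i}:=P_{\alpha,i}\circ\Theta_{\alpha,i}^{-1}.
$$
Then $Q_{\alpha,0}=Q_{\alpha,q_\alpha}=\id$. Let $y$ consist of $a$ and of the $Q_{\alpha,i}$ with $0<i<q_\alpha$. Since $\Theta_{\alpha,i}$ depends only on $a$ and $g$, the pair $(g,y)$ is again a system of free coordinates.

Up to translations, the restriction of $\tilde f$ to $T^{i-1}J_\alpha$ is
$$
P_{\alpha,i}P_{\alpha,i-1}^{-1}=Q_{\alpha,i}\,\Theta_{\alpha,i}\,\Theta_{\alpha,i-1}^{-1}\,Q_{\alpha,i-1}^{-1}.
$$
This does not depend on $g$ when $s_{\alpha,i}=s_{\alpha,i-1}$. So two maps in the same fibre have the same floors, with the same images, and they differ only on floors of length less than $2/q_\alpha$. Comparing points of their graphs at the same height gives (2).

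For (3), let $g=T^{(m)}$, so that $P_{\alpha,q_\alpha}=\id$. The homeomorphism $\tilde c$ equal to $T^iP_{\alpha,i}T^{-i}$ on each floor $T^iJ_\alpha$ satisfies $\tilde f\tilde c=\tilde cT$. Take $c_y=a\tilde c$.
\end{proof}

\subsection{A retraction onto the class}

Choose $0=m_0<m_1<\cdots$ such that $\gamma(m_{n-1},m_n)$ is positive and $C_{m_n}\subset O(m_{n-1})$ for all $n\geq1$. For $n\geq1$, write $O_n\cong K_n\times W_n$ for the product structure on $O(m_{n-1})$, and put $T_n=T^{(m_{n-1})}\in K_n$. For $n=0$, put $O_0=K_0=\cG$ and $T_0=T$, and let $W_0$ be a point. Then
$$
O_{n+1}\subset C_{m_n}\subset O_n ,
$$
and the fibres of $O_n$ have diameter at most $\epsilon_n$, for some sequence $\epsilon_n$ decreasing to $0$. Define the \emph{shells} and their boundaries by
$$
A_0:=\cG\setminus X_{m_1},\qquad A_n:=C_{m_n}\setminus X_{m_{n+1}},\qquad
\Gamma_n:=\partial C_{m_n}=A_{n-1}\cap A_n\qquad(n\geq1).
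$$
The shells form a locally finite closed cover of $\cG\setminus\cS$, and only consecutive shells meet.

\begin{lemma}\label{LemRetraction}
There is a retraction $R:\cG\to\cS$ with $\Dist(R(f),f)\leq2\epsilon_{n-1}$ on $C_{m_n}$ for all $n\geq1$. The space $\cS$ is homeomorphic to $\ell^2$.
\end{lemma}

\begin{proof}
Let $R_n:O_n\to\cS$ replace the $K_n$-coordinate by $T_n$. We join $R_{n-1}|_{O_n}$ to $R_n$ by a homotopy in $\cS$, in two steps.

First, apply $R_{n-1}$ to the segment from $f$ to $R_n(f)$ in the fibre of $O_n$. This joins $R_{n-1}(f)$ to $R_{n-1}R_n(f)$.

Second, by Lemma~\ref{LemProduct} we have $R_n(f)=cTc^{-1}$ with $c$ continuous in $f$. So the $K_{n-1}$-coordinate of $R_n(f)$ is $c'T_{n-1}c'^{-1}$, with $c'$ continuous in $f$. For $n=1$ we have $c'=c$. For $n\geq2$, $c'$ is the restriction of $a^{-1}c$, where $a$ is the piecewise affine map attached to $R_n(f)$ in $O_{n-1}$, and so $c'$ fixes the singularities of $T_{n-1}$ and of its inverse. Replace $c'$ by $(1-s)c'+s\,\id$, for $0\leq s\leq1$. This joins $R_n(f)$ to $R_{n-1}R_n(f)$ inside $\cS$ and inside one fibre of $O_{n-1}$.

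The whole homotopy stays within $\epsilon_n+\epsilon_{n-1}$ of $f$. For $n\geq1$, define $R$ on $A_n$ by evaluating it at a time given by a continuous function equal to $0$ on $\Gamma_n$ and to $1$ on $\Gamma_{n+1}$. Put $R=T$ on $A_0$ and $R=\id$ on $\cS$. These definitions agree on the sets $\Gamma_n$ and satisfy the stated bound. The bound gives continuity at the points of $\cS$, because each $C_{m_n}$ is a neighbourhood of $\cS$.

Thus $\cS$ is a retract of the convex Polish space $\cG$. By Lemma~\ref{LemFactor} and (H2), it is homeomorphic to $\ell^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmFlat}}

By Lemma~\ref{LemShell}, each shell retracts by deformation onto each of its boundaries. So a homotopy equivalence $\Gamma_1\to S^{d-2}$ extends, shell by shell, to a map $u:\cG\setminus\cS\to S^{d-2}$ which is a homotopy equivalence on every $A_n$ and every $\Gamma_n$. In $\RR^{d-1}$ put
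$$
\Sigma_0=\{|v|\geq1\},\qquad \Sigma_n=\{2^{-n}\leq|v|\leq2^{1-n}\}\quad(n\geq1).
$$
The \emph{angular part} of a map into a product with $\Sigma_n$ is its component $v/|v|$. When $n=0$, ignore $\Gamma_n$ in what follows.

\smallskip

\emph{Step 1: straightening one shell.} By Lemma~\ref{LemProduct}(1), the subsets $A_n,\Gamma_n,\Gamma_{n+1},\cS$ of $O_n$ are the products with $W_n$ of closed subsets $A',\Gamma'_n,\Gamma'_{n+1},\cS'$ of $K_n$. Since $W_n$ is convex, these inherit the properties in Lemma~\ref{LemShell}, and $\cS'$ is a contractible ANR. All four are $\ell^2$-manifolds by Lemma~\ref{LemFactor}.

Restrict $u$ to $A'$ by fixing a point of $W_n$. By (H2) there is a homeomorphism $A'\to\cS'\times\Sigma_n$ with angular part homotopic to $u$. Similarly, there are homeomorphisms of $\Gamma'_n$ and $\Gamma'_{n+1}$ onto $\cS'\times\{|v|=2^{1-n}\}$ and $\cS'\times\{|v|=2^{-n}\}$, with angular parts homotopic to $u$. By (H3), the first can be modified so that it extends the other two.

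Taking the product with the identity of $W_n$ gives a homeomorphism
$$
h_n^0:A_n\to\cS\times\Sigma_n .
$$
It matches the boundaries, its angular part is homotopic to $u$, and the $\cS$-component of $h_n^0(f)$ lies in the fibre of $O_n$ through $f$.

\smallskip

\emph{Step 2: gluing.} Both $h_n^0$ and $h_{n+1}^0$ map $\Gamma_{n+1}$ homeomorphically onto $\cS\times\{|v|=2^{-n}\}$, and their angular parts are homotopic. Their $\cS$-components at $f$ are joined to $f$ by segments in the fibres of $O_n$ and $O_{n+1}$. Applying $R$ to these segments gives a homotopy in $\cS$ between the two $\cS$-components. For $n\geq2$ its tracks have diameter at most $6\epsilon_{n-2}$, because $O_n\subset C_{m_{n-1}}$.

Apply (H3) in $\cS\times\Sigma_n$ to this homotopy on $\Gamma_{n+1}$, together with the constant homotopy on $\Gamma_n$. For $n\geq2$ use the cover by products of $\Sigma_n$ with balls of radius $7\epsilon_{n-2}$, and for $n\leq1$ use the trivial cover. We obtain a homeomorphism $h_n:A_n\to\cS\times\Sigma_n$, equal to $h_n^0$ on $\Gamma_n$ and to $h^0_{n+1}$ on $\Gamma_{n+1}$. The $\cS$-component of $h_n(f)$ is within $O(\epsilon_{n-2})$ of $f$.

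\smallskip

\emph{Step 3: conclusion.} The maps $h_n$ fit together into a homeomorphism $h:\cG\setminus\cS\to\cS\times(\RR^{d-1}\setminus\{0\})$. Extend it by $h(f)=(f,0)$ on $\cS$.

Let $f_j\in A_{n_j}$ and $f\in\cS$. If $f_j\to f$, or if $h(f_j)\to(f,0)$, then $n_j\to\infty$. By the estimate of Step 2, each of these two convergences then implies the other. So $h:\cG\to\cS\times\RR^{d-1}$ is a homeomorphism, and $\cS\cong\ell^2$ by Lemma~\ref{LemRetraction}. \qed

\section{Non uniquely ergodic maps}\label{SecNUE}

In view of Lemma~\ref{LemGeneral}, to prove Theorem~\ref{ThmSmooth} it remains to construct the stable discs. In this section $T$ is not uniquely ergodic. Let $\lambda^+\neq\lambda^-$ be two length vectors as in (R3), and choose $w\in\RR^\cA$ with $\langle w,\lambda^\pm\rangle=\pm2$. Call a virtual GIET \emph{$w$-close} if the difference quotients of each $F_\alpha$ lie in $[e^{w_\alpha-1},e^{w_\alpha+1}]$. For such maps, $d-2$ equations suffice to control the signs of all $d$ lengths.

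\begin{lemma}\label{LemSigns}
For each $n$ there is a linear map $\Psi_n:\RR^\cA\to\RR^{d-2}$ with the following property. If $F$ is $w$-close and $\Psi_n(t^{(n)}(F))=0$, then the entries of $t^{(n)}(F)$ are all positive, all negative or all zero.
\end{lemma}

\begin{proof}
Write $q=q^{(n)}$. By (R3) we have $\langle B_nw,\lambda^{\pm,(n)}\rangle=\pm2$ and $\langle q,\lambda^{\pm,(n)}\rangle=1$. So there are letters $\alpha,\beta$ with $(B_nw)_\alpha\geq2q_\alpha$ and $(B_nw)_\beta\leq-2q_\beta$.

After $n$ moves, the branch $\chi$ is a composition in which each $F_{\chi'}$ occurs $[B_n]_{\chi\chi'}$ times. Hence $b^{(n)}_\chi=e^{\omega_\chi}t^{(n)}_\chi$ for some $\omega_\chi$ with $|\omega_\chi-(B_nw)_\chi|\leq q_\chi$. In particular $\omega_\alpha\geq1$, $\omega_\beta\leq-1$, and $\omega$ is bounded independently of $F$.

Put $\Psi_n(t)=(t_\chi-\delta t_\beta)_{\chi\neq\alpha,\beta}$ with $\delta>0$. If $\Psi_n(t^{(n)})=0$, the identity $\sum b^{(n)}_\chi=\sum t^{(n)}_\chi$ becomes
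$$
(e^{\omega_\alpha}-1)\,t^{(n)}_\alpha=\Big(1-e^{\omega_\beta}-\delta\sum_{\chi\neq\alpha,\beta}(e^{\omega_\chi}-1)\Big)\,t^{(n)}_\beta .
$$
For $\delta$ small, independently of $F$, both coefficients are positive.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmSmooth}, Part (1)}

Each $z$ in the hyperplane $E=\{\sum z_\alpha(e^{w_\alpha}-1)=0\}$ defines a virtual GIET $F_z$ with top lengths $z$ and affine branches of slopes $e^{w_\alpha}$. The vector $t^{(n)}(F_z)$ is linear in $z$. Since $w$ has entries of both signs, $E_1=E\cap\{\sum z_\alpha=1\}$ is an affine space of dimension $d-2$ which meets $\Delta$.

Fix $m$ with $\gamma(0,m)$ positive. The set of $z\in E_1$ with $F_z\in N_m$ is closed and contained in $\Delta$, so it is compact. Choose a closed convex disc $D\subset E_1\cap\Delta$ containing this set in its interior. Let $\xi_0:D\to\cG^r$ be the corresponding disc of affine GIETs.

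Let $n\geq m$. The linear map $z\mapsto\Psi_n(t^{(n)}(F_z))$ has a non-trivial kernel on $E$. By Lemma~\ref{LemSigns} and \eqref{EqSign}, every non-zero vector of the kernel is positive or negative. So the kernel is a line which meets $E_1$ in exactly one point. There $F_z\in N_n^\circ$, so this point is interior to $D$. The restriction of our map to $E_1$ is therefore an affine isomorphism onto $\RR^{d-2}$, and it has degree $\pm1$ at $0$ on $D$.

Let $\xi_1$ be close to $\xi_0$, and let $\xi_s$ be the linear homotopy between them in $\cG^r$. Extend all branches to $\RR$ with slopes $e^{w_\alpha}$. If $\xi_1$ is close enough to $\xi_0$ in $\cG^1$, then all the $\xi_s(z)$ are $w$-close, and $\xi_s(\partial D)$ misses the closed set $C_m$. This condition does not depend on $n$.

At a zero of $\Psi_n\circ t^{(n)}\circ\xi_s$ we have $t^{(n)}>0$ by Lemma~\ref{LemSigns}, because $t^{(n)}\leq0$ would imply $t\leq0$. So the corresponding map lies in $X_n\subset C_m$, and there are no zeros on $\partial D$. By invariance of the degree, $\xi_1(D)$ meets $X_n$ for every $n\geq m$. By compactness it meets $\bigcap C_n=\cS$. \qed

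\section{A self-similar map}\label{SecSelf}

We construct an IET over which two different orbits can be blown up into wandering intervals, in a way that survives $C^2$ perturbations. The ratio between the masses of the two orbits will replace one parameter of the family.

\subsection{The example}\label{SecExample}

Let $U$ be the IET of $[0,1)$ with top row $\mathsf{ABCD}$ and bottom row $\mathsf{DCBA}$ whose Rauzy path repeats the loop $t,t,b,b,t,b,b,t,t,b$. Every letter wins in this loop, so $U$ exists and is a Keane IET \cite{Yo}. After one loop, the itineraries of the towers are given by the substitution
$$
\sigma:\quad \mathsf A\mapsto\mathsf{ADBDBD},\quad \mathsf B\mapsto\mathsf{ADBDBDBD},\quad
\mathsf C\mapsto\mathsf{ADCCCD},\quad \mathsf D\mapsto\mathsf{ADCCD}.
$$
Consider the double cover of $U$ defined on $[0,1)\times\ZZ/2\ZZ$ by
$$
\widetilde U(x,e)=\big(Ux,\ e+\mathbf 1_{I^t_{\mathsf B}\cup I^t_{\mathsf C}}(x)\big).
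$$
We define $T$ to be the first return map of $\widetilde U$ to $[0,1)\times\{0\}$.

The two-letter words in the itineraries of $U$ are $\mathsf{AD,BD,CC,CD,DA,DB,DC}$. Applying $\sigma$ to them shows that the itineraries up to the first return are, from left to right,
$$
\mathsf A,\quad\mathsf{BDADC},\quad\mathsf{BDB},\quad\mathsf{CC},\quad\mathsf{CDADB},\quad\mathsf{CDADC},\quad\mathsf D .
$$
So $T$ is an IET on $d=7$ intervals, and the return times are at most $5$. If the intervals are numbered in this order, the bottom row is $7,6,2,4,3,5,1$. The singularities of $T$ are backward $U$-iterates of those of $U$, and the singularities of $T^{-1}$ are forward $U$-iterates of those of $U^{-1}$. Hence $T$ has no connections.

The total number of letters $\mathsf B,\mathsf C$ has the same parity in $\sigma(\chi)$ as in $\chi$. So the first return map of $\widetilde U$ to $I^{(10)}(U)\times\ZZ/2\ZZ$ is a rescaled copy of $\widetilde U$, and $T$ is self-similar. Let $\widetilde M$ be the $8\times8$ matrix counting the visits of the corresponding towers. On vectors which are even or odd under the exchange of the two sheets, it acts respectively by
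$$
M=\begin{pmatrix}1&2&0&3\\1&3&0&4\\1&0&3&2\\1&0&2&2\end{pmatrix},
\qquad
M^-=\begin{pmatrix}1&0&0&1\\1&1&0&0\\1&0&1&0\\1&0&0&2\end{pmatrix}.
$$
Their characteristic polynomials are $(x^2-6x+1)(x^2-3x+1)$ and $(x-1)^2(x^2-3x+1)$. Let $\varphi$ be the golden ratio, and put
$$
\theta_1=3+2\sqrt2,\qquad\theta=\varphi^2,\qquad\rho=\log\theta/\log\theta_1\in(0,1).
$$
The length vector $\tilde\lambda$ of $\widetilde U$ is a left eigenvector of $\widetilde M$ for $\theta_1$. The eigenvalue $\theta$ is simple for each of $M$ and $M^-$. Therefore $\|\widetilde M^n\|=O(\theta^n)$ on the invariant hyperplane $\tilde\lambda^\perp$.

\subsection{Birkhoff sums}

For $k\in\ZZ$, let $S_k\psi$ denote the Birkhoff sums, defined by $S_0\psi=0$ and $S_{k+1}\psi-S_k\psi=\psi\circ T^k$. Put $\|\psi\|=\sup|\psi|+\operatorname{Var}\psi$. We regard a vector in $\RR^\cA$ as a function which is constant on each top interval.

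\begin{lemma}\label{LemSums}
There are $w\in\RR^\cA$, points $x_1,x_2$ on different $T$-orbits, and constants $c,C>0$ such that for all $k\in\ZZ$:
\begin{enumerate}
\item $S_kw(x_i)\leq C-c|k|^\rho$ for $i=1,2$;
\item $|S_k\psi(x)-k\int\psi|\leq C\|\psi\|\,|k|^\rho$ for all $x$ and all $\psi$ of bounded variation.
\end{enumerate}
In particular $T$ is uniquely ergodic.
\end{lemma}

\begin{proof}
(1) The vector $v=(-\varphi^2,-\varphi^2-1,\varphi,1)$ satisfies $Mv=\theta v$. For a word $p$, let $v(p)$ be the sum of $v$ over its letters, so that $v(\sigma(p))=\theta v(p)$. All non-empty prefixes of $\sigma(\mathsf A)$ and $\sigma(\mathsf B)$ have sum at most $-\varphi$. The sums of the non-empty prefixes of $\sigma(\mathsf C)$ and of $\sigma(\mathsf D)$ are respectively
$$
-\varphi^2,\ -\varphi,\ 0,\ \varphi,\ 2\varphi,\ \varphi^3
\qquad\text{and}\qquad
-\varphi^2,\ -\varphi,\ 0,\ \varphi,\ \varphi^2 .
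$$
We claim that every prefix of $\sigma^n(\chi)$ has sum at most $\theta^n\max(0,v_\chi)$. This is clear for $n=0$. A prefix of $\sigma^{n+1}(\chi)$ has the form $\sigma^n(p)p'$, where $p\chi'$ is a prefix of $\sigma(\chi)$ and $p'$ is a prefix of $\sigma^n(\chi')$. By induction its sum is at most
$$
\theta^n\max\big(v(p),v(p\chi')\big),
$$
and the values above prove the claim.

The same bound shows that a prefix of $\sigma^{n+1}(\mathsf A)$ longer than $\sigma^n(\mathsf A)$ has sum at most $-\varphi\theta^n$. Applied to the complementary prefix, it shows that a suffix of $\sigma^{n+1}(\mathsf D)$ longer than $\sigma^n(\mathsf D)$ has sum at least $\theta^{n+1}-\varphi\theta^n=\theta^n$. The future itinerary of $0$ under $U$ begins with $\sigma^n(\mathsf A)$, and its past itinerary ends with $\sigma^n(\mathsf D)$. These words have length comparable to $\theta_1^n$. So the Birkhoff sums of $v$ for $U$ at $0$ satisfy a bound as in (1).

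Let $w$ be the sum of $v$ along the seven return itineraries. Let $x_1$ and $x_2$ be points of $[0,1)\times\{0\}$ on the $\widetilde U$-orbits of $(0,0)$ and $(0,1)$. These orbits are different, because $U$ has no periodic points. Since the return times are bounded, (1) follows.

(2) We may assume that $\int\psi=0$. Extend $\psi$ by zero to the second sheet. It suffices to prove the bound for $\widetilde U$. For each of the eight towers of level $10n$, sum $\psi$ along the tower and average over the base. This gives a vector $y_n\in\tilde\lambda^\perp$.

The floors are disjoint, so the sum along any single passage through a tower differs from this average by at most $\operatorname{Var}\psi$. Hence $y_{n+1}=\widetilde My_n+O(\|\psi\|)$, with an error in $\tilde\lambda^\perp$. Since $\theta>1$, this gives $|y_n|=O(\theta^n\|\psi\|)$. An orbit segment of length $k$ splits into a bounded number of passages of each level $10n$ with $\theta_1^n=O(k)$. Summing the bounds gives (2).
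\end{proof}

\subsection{Wandering intervals}

Let $\mu$ be a probability measure carried by one or both of the orbits of $x_1$ and $x_2$, with an atom at every point of the orbits involved. Put
$$
t(\mu)_\alpha=\mu(I^t_\alpha(T)),\qquad p(x)=\mu([0,x)),\qquad J_x=[p(x),p(x)+\mu(\{x\})).
$$

\begin{lemma}\label{LemDenjoy}
Let $f\in\cG^1$ have top lengths $t(\mu)$. Suppose that $|f(J_x)|=\kappa\,\mu(\{Tx\})$ for all atoms $x$, with $\kappa$ constant. Then $f(J_x)=J_{Tx}$ for all atoms $x$, and $f\in\cS$.
\end{lemma}

\begin{proof}
The intervals $J_x$ with $x\in I^t_\alpha(T)$ fill $I^t_\alpha(f)$ up to a null set. The branches are $C^1$, so the intervals $f(J_x)$ fill $[0,1)$ up to a null set. Hence $\kappa=1$. These intervals come in the same order as the points $Tx$, so $f(J_x)=J_{Tx}$ and $f\circ p=p\circ T$.

Since $T$ is minimal, $p$ is strictly increasing. It maps the left endpoints of the top intervals of $T$ to those of $f$, and it matches their orbits. Each Rauzy step is decided by comparing two specified points of these orbits. So $f$ and $T$ have the same path.
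\end{proof}

Let $\mu_i$ be the probability measure which gives $T^kx_i$ a mass proportional to $\exp S_kw(x_i)$. It exists by Lemma~\ref{LemSums}. For $z\in\Delta$, let $f_z$ be the affine GIET with top lengths $z$ and slopes $e^{w_\alpha}/\sum_\chi z_\chi e^{w_\chi}$. Lemma~\ref{LemDenjoy} applies to $\mu_i$ and $f_{t(\mu_i)}$.

We have $t(\mu_1)\neq t(\mu_2)$. Otherwise the lemma would apply to a single map and to both measures. The interval $J_{x_1}$ for $\mu_1$ would meet some interval $J_x$ for $\mu_2$, since the latter have total length one. Then $x_1$ and $x$ would have the same itinerary, which is impossible for distinct points of a Keane IET.

Put $e=t(\mu_1)-t(\mu_2)$ and $z_*=\frac12(t(\mu_1)+t(\mu_2))$. Let $D\subset\Delta$ be a closed round disc of dimension $d-2$, centred at $z_*$ and orthogonal to $e$.

\subsection{Proof of Theorem~\ref{ThmSmooth}, Part (2)}

We show that $(f_z)_{z\in D}$ is stable. Let $(g_z)_{z\in D}$ be a continuous family which is $C^2$-close to it. For a large constant $C_1$, let $\cM$ be the set of probability measures on the two orbits such that
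$$
C_1^{-1}e^{-C_1|k|}\leq\mu(\{T^kx_i\})\leq C_1e^{-c|k|^\rho/2}\qquad(k\in\ZZ,\ i=1,2).
$$
This set is convex, and it is compact for the $\ell^1$ norm.

Given $(z,\mu)\in D\times\cM$, define a function $\psi$ on $[0,1)$ as follows. Let $x\in I^t_\alpha(T)$. Consider the affine map from the top interval $\alpha$ determined by the lengths $t(\mu)$ onto $I^t_\alpha(g_z)$. Apply it to $[p(x),p(x)+\mu(\{x\})]$, which may be a single point. Let $e^{\psi(x)}$ be the mean of $Dg_z$ on the image, divided by the slope of the branch $\alpha$ of $f_z$.

On each top interval, this mean is the value of $Dg_z$ at a point which is non-decreasing in $x$. Hence $\|\psi\|\leq\eta$ for all $(z,\mu)$, where $\eta$ tends to $0$ with the $C^2$ size of the perturbation. Each value $\psi(x)$ is continuous in $(z,\mu)$, and so is $\int\psi$, by dominated convergence.

Let $\mu'_i$ be the probability measure which gives $T^kx_i$ a mass proportional to
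$$
\exp S_k\Big(w+\psi-\int\psi\Big)(x_i).
$$
For $s\in[\frac14,\frac34]$ put $\mu'=s\mu'_1+(1-s)\mu'_2$. If $C\eta\leq c/2$, Lemma~\ref{LemSums} bounds these weights above by $e^{C-c|k|^\rho/2}$. They equal $1$ at $k=0$, and consecutive ones have bounded ratios. So $\mu'\in\cM$, for a choice of $C_1$ independent of the perturbation. By dominated convergence, $\mu'$ is continuous in $(z,s,\mu)$, and $\mu'_i\to\mu_i$ uniformly as $\eta\to0$.

Define $s'\in\RR$, and $z'$ in the affine span of $D$, by
\begin{equation}\label{EqFixed}
z_*-z'+(s'-\tfrac12)e=\big(t(g_z)-z\big)-\big(t(\mu')-z_*-(s-\tfrac12)e\big).
\end{equation}
The right-hand side has zero sum, so $z'$ and $s'$ are uniquely determined. It is also uniformly small, because $z_*+(s-\frac12)e=t(s\mu_1+(1-s)\mu_2)$. Hence $z'\in D$ and $s'\in[\frac14,\frac34]$ for a small enough perturbation.

By Schauder's theorem, the continuous map $(z,s,\mu)\mapsto(z',s',\mu')$ of $D\times[\frac14,\frac34]\times\cM$ has a fixed point. There, \eqref{EqFixed} reduces to $t(g_z)=t(\mu)$, so the affine maps used to define $\psi$ are the identity. Since $\mu=\mu'$, every atom $x$ satisfies
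$$
|g_z(J_x)|=\frac{e^{w(x)+\psi(x)}}{\sum_\chi z_\chi e^{w_\chi}}\,\mu(\{x\})
=\frac{e^{\int\psi}}{\sum_\chi z_\chi e^{w_\chi}}\,\mu(\{Tx\}).
$$
By Lemma~\ref{LemDenjoy}, $g_z$ has Rauzy path $\gamma$. \qed

\begin{thebibliography}{MMY3}

\bibitem[AM]{AM} R. D. Anderson, J. D. McCharen, \emph{On extending homeomorphisms to Fr\'echet manifolds}, Proc. Amer. Math. Soc. 25 (1970).

\bibitem[BHM]{BHM} X. Bressaud, P. Hubert, A. Maass, \emph{Persistence of wandering intervals in self-similar affine interval exchange transformations}, Ergodic Theory Dynam. Systems 30 (2010).

\bibitem[Br]{Br} M. Brown, \emph{Locally flat imbeddings of topological manifolds}, Ann. of Math. 75 (1962).

\bibitem[CG]{CG} R. Camelier, C. Gutierrez, \emph{Affine interval exchange transformations with wandering intervals}, Ergodic Theory Dynam. Systems 17 (1997).

\bibitem[DT]{DT} T. Dobrowolski, H. Toru\'nczyk, \emph{Separable complete ANR's admitting a group structure are Hilbert manifolds}, Topology Appl. 12 (1981).

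\bibitem[Gh]{Gh} S. Ghazouani, \emph{Local rigidity for periodic generalised interval exchange transformations}, Invent. Math. 226 (2021).

\bibitem[GGY]{GGY} N. Goncharuk, I. Gorbovickis, M. Yampolsky, \emph{Renormalization and rigidity of analytic non-linear interval exchange transformations}, arXiv:2609.14851.

\bibitem[He]{He} D. W. Henderson, \emph{Infinite-dimensional manifolds are open subsets of Hilbert space}, Topology 9 (1970).

\bibitem[Ke]{Ke} M. Keane, \emph{Non-ergodic interval exchange transformations}, Israel J. Math. 26 (1977).

\bibitem[MP1]{MP1} L. Marchese, L. Palmisano, \emph{Full families of generalized interval exchange transformations}, Nonlinearity 32 (2019), arXiv:1710.05586.

\bibitem[MP2]{MP2} L. Marchese, L. Palmisano, \emph{Higher genus Cherry flows and full families of GIETs}, arXiv:2608.30965.

\bibitem[MMY1]{MMY2} S. Marmi, P. Moussa, J.-C. Yoccoz, \emph{Affine interval exchange maps with a wandering interval}, Proc. London Math. Soc. 100 (2010).

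\bibitem[MMY2]{MMY3} S. Marmi, P. Moussa, J.-C. Yoccoz, \emph{Linearization of generalized interval exchange maps}, Ann. of Math. 176 (2012).

\bibitem[Sa]{Sa} K. Sakai, \emph{Topology of Infinite-Dimensional Manifolds}, Springer, 2020.

\bibitem[To]{To} H. Toru\'nczyk, \emph{Absolute retracts as factors of normed linear spaces}, Fund. Math. 86 (1974).

\bibitem[Yo]{Yo} J.-C. Yoccoz, \emph{Interval exchange maps and translation surfaces}, Clay Math. Proc. 10 (2010).

\bibitem[Zo]{Zo} A. Zorich, \emph{Deviation for interval exchange transformations}, Ergodic Theory Dynam. Systems 17 (1997).

\end{thebibliography}

\end{document}
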